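\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Squeezing needed to replace a spin bath by an oscillator bath in quantum nondemolition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level system with a quantum nondemolition (QND) coupling rotates the spins of a spin bath. If its coupling to an oscillator bath is at most quadratic, it acts on that bath by linear canonical transformations. We determine when oscillators in a Gaussian state can replace the spins for all times, all coupling strengths and all controls applied to the system. For $N$ identical spins of level splitting $\Delta$ at temperature $T$, the error can be made to vanish at large $N$ if and only if $N$ is even, $T>0$, and the oscillators may be squeezed by a factor $e^{2r}\geq\sinh(\Delta/T)$. Three oscillators then suffice, with error $O(N^{-1/2})$. Unsqueezed oscillators succeed precisely for $T\geq\Delta/\ln(1+\sqrt2)$. With too little squeezing the error exceeds a constant independent of $N$ and of the number of oscillators. For odd $N$ or $T=0$ it is at least $1-1/\sqrt2$, whatever the squeezing. The threshold comes from an isoperimetric inequality for phase space area, and the criterion extends to baths with several species of spins.
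\end{abstract}

\maketitle

A quantum nondemolition (QND) coupling extracts information about an observable while leaving that observable unchanged. The idea grew out of the detection of weak forces \cite{caves}, and it applies equally when the apparatus is an uncontrolled environment. A qubit whose energy is monitored in this way keeps its populations but loses its phase. This is a standard model of decoherence in a quantum memory \cite{unruh,palma,shao}.

Environments are usually modelled as collections of oscillators or of spins, and their effect on the system is contained in the influence functional \cite{fv}. When each constituent is only weakly perturbed, an environment acts as a linearly coupled oscillator bath \cite{fv,cl}. For spins this was worked out by Caldeira, Castro Neto and de Carvalho \cite{ccc} and by Makri \cite{makri}, and the corrections for anharmonic environments remain under study \cite{damezin}. At strong coupling, Prokof'ev and Stamp argued that the two baths form different universality classes \cite{ps}. Halataei later showed that an oscillator bath can nevertheless reproduce the relaxation rates caused by a strongly coupled spin bath \cite{halataei}. Large collections of spins can also be bosonized by the Holstein--Primakoff method \cite{hp} and its thermal extensions \cite{barberena}, and local asymptotic normality makes such a description rigorous in trace norm \cite{guta}. These last methods expand about the mean spin direction, whereas a controlled qubit can turn the bath spins through any angle.

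Banerjee and Ghosh \cite{bg} calculated the QND propagators for both baths. They found matrices having the form of a squeezing for the oscillators and of a rotation for the spins. From this they drew an analogy between the two baths and the two factors of a homogeneous linear canonical transformation. The analogy does not say whether one bath can take the place of the other, or what part squeezing would play in the replacement.

In this Letter we answer both questions for the spin bath of Ref.~\cite{bg}, with no restriction on time or coupling strength. We give a necessary and sufficient condition for the replacement, the exact amount of squeezing it requires, and an explicit oscillator bath which attains that amount. To our knowledge no such criterion has been given before.

We use the Bargmann representation \cite{b61} and the geometric phases of Bargmann invariants \cite{b64,sm}, which Xu has computed for Gaussian states \cite{xu}. Two earlier results are close in spirit to our lower bounds. One is the absence of polarization winding in bosonic Gaussian states \cite{mink}. The other is the comparison of the geometric phase of a loop with its length \cite{hs,pai}. Here we need a phase which is not reduced modulo $2\pi$, and estimates which do not depend on the number of modes.

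We set $\hbar=k_B=1$. The system has $S_z=\pm1$, and a QND Hamiltonian has the form
\begin{equation}
H=\frac{\omega}{2}S_z+\frac{1+S_z}{2}H_++\frac{1-S_z}{2}H_-, \label{H}
\end{equation}
where $H_\pm$ act on the bath. The bath starts in a state $\rho$, uncorrelated with the system. A sequence of $\pi$ pulses makes $S_z$ follow a piecewise constant path $f:[0,t]\to\{\pm1\}$. The bath then has a propagator $U_f$, generated by $H_{f(t')}$. For two paths of equal duration the influence functional is $F(f,f')=\tr(\rho\,U_f^\dagger U_{f'})$.

To compare two baths we allow any experiment of the following kind. The system and any ancillas are prepared in an arbitrary state. They evolve under (\ref{H}) for any length of time, interrupted by arbitrary quantum operations which do not act on the bath. The \emph{error} $\E$ is the supremum, over these experiments, of the trace norm of the difference between the two final states of system and ancillas. In one such experiment an ancilla qubit, in an equal superposition, decides whether the pulses realize $f$ or $f'$, and the system is finally returned to $S_z=1$. The off-diagonal element of the ancilla is then $F(f,f')/2$ times a phase independent of the bath. Hence the influence functionals of the two baths obey
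\begin{equation}
|F(f,f')-\tilde F(f,f')|\leq\E . \label{FE}
\end{equation}

We begin with the oscillators. By an \emph{oscillator bath} we mean any finite number of modes $b=(b_1,\ldots,b_M)$ in any Gaussian state, with $H_\pm$ Hermitian polynomials of degree at most two in $b,b^\dagger$. The coefficients may depend on time. The propagators $U_f$ are then general linear canonical transformations, composed of rotations, squeezings and displacements. Write
\[
Q(\beta)=\beta\cdot b^\dagger+\beta^*\cdot b,\qquad D(\alpha)=e^{iQ(-i\alpha)}
\]
for the quadratures and the displacement operators. We say that the bath has \emph{noise floor} $\kappa=e^{-2r}\in[0,1]$ if
\begin{equation}
\mathrm{Var}\,Q(\beta)\geq\kappa|\beta|^2 \label{floor}
\end{equation}
for every $\beta$, in every state $U_f\rho U_f^\dagger$. Thus $\kappa=1$ forbids squeezing and $\kappa=0$ is no restriction. The linearly coupled bath of Ref.~\cite{bg} has $\kappa=1$ in any thermal state. The squeezing matrix found there multiplies the two amplitudes of the system, while the oscillators themselves are only displaced and freely rotated.

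Every Gaussian state can be purified with auxiliary modes of zero mean, on which $U_f$ does not act. Up to a phase, a pure Gaussian state is $\Psi=D(\alpha)\Phi_Z$, where
\[
\Phi_Z=\det(1-Z^\dagger Z)^{1/4}\exp\big(\tfrac12b^\dagger\cdot Zb^\dagger\big)|0\rangle,
\qquad Z=Z^T,\quad\|Z\|<1 .
\]
We denote the operator, Hilbert--Schmidt and trace norms by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Let $V_Z$ be the squeezing operator which takes the vacuum to $\Phi_Z$. For a second state $\Psi'=D(\alpha')\Phi_{Z'}$, define the relative squeezing $W$ and relative displacement $\xi$ by
\[
V_Z^\dagger\Phi_{Z'}\propto\Phi_W,\qquad V_Z^\dagger D(\alpha'-\alpha)V_Z=D(\xi).
\]
We use the standard formulas \cite{folland}
\begin{align}
\langle\Phi_Z|\Phi_{Z'}\rangle&=\frac{\det(1-Z^\dagger Z)^{1/4}\det(1-Z'^\dagger Z')^{1/4}}{\det(1-Z^\dagger Z')^{1/2}}, \label{det}\\
Z'&=Z+(1-ZZ^\dagger)^{1/2}\,W(1+Z^\dagger W)^{-1}(1-Z^\dagger Z)^{1/2}. \label{mob}
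\end{align}
Evaluating the Bargmann function of $\Phi_W$ on the coherent state $|-\xi\rangle$ gives
\begin{equation}
\langle\Psi|\Psi'\rangle=\langle\Phi_Z|\Phi_{Z'}\rangle
\exp\big(i\,\mathrm{Im}\,\alpha^\dagger\alpha'-\tfrac12|\xi|^2+\tfrac12\xi^\dagger W\xi^*\big). \label{ov}
\end{equation}
Here $|\xi|^2$ is the variance of $Q(-i(\alpha'-\alpha))$ in $\Psi$. Since $|\langle\Phi_Z|\Phi_{Z'}\rangle|=\det(1-W^\dagger W)^{1/4}$, we have
\begin{equation}
-\ln|\langle\Psi|\Psi'\rangle|\geq\tfrac14\|W\|_2^2+\tfrac12(1-\|W\|)\,|\xi|^2 . \label{mod}
\end{equation}

One particular oscillator bath will be needed. It has three modes $b_1,b_0,b_{-1}$, with total number operator $\hat n$. With $\mathbf s$ the spin-1 matrices, put
\begin{equation}
\mathbf J=\sum_{m,m'}b_m^\dagger\,\mathbf s_{mm'}b_{m'},\qquad
H_\pm=\Omega\hat n-\Delta J_z\pm\lambda J_x . \label{three}
\end{equation}
This is Schwinger's construction \cite{schwinger} with a triplet in place of a doublet. Any $\Omega>\sqrt{\Delta^2+\lambda^2}$ makes the bath stable. Let $g_f\in SU(2)$ be the solution at time $t$ of
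\begin{equation}
\dot g=-\frac i2\,[-\Delta\sigma_z+\lambda f\sigma_x]\,g,\qquad g(0)=1 . \label{g}
\end{equation}
For $g=e^{-i\boldsymbol\theta\cdot\boldsymbol\sigma/2}$ write $\Gamma(g)=e^{-i\boldsymbol\theta\cdot\mathbf J}$, $u=e^{-i\boldsymbol\theta\cdot\mathbf s}$ and $\theta=|\boldsymbol\theta|$. Then $U_f=e^{-i\Omega\hat nt}\Gamma(g_f)$ is a rotation of phase space.

The state of these three modes is fixed by a number $N$ and a temperature $0<T<\infty$, through
\begin{equation}
p=\tanh\frac{\Delta}{2T},\qquad\mu=\frac p2,\qquad v=\frac{1-p^2}{4},\qquad
\gamma=\frac v\mu=\frac1{\sinh(\Delta/T)} . \label{par}
\end{equation}
Mode $-1$ is in its vacuum. Mode $0$ is thermal, with quadrature variance $1/p$. Mode $1$ has mean $\langle b_1\rangle=\sqrt{N\mu}$ and $\mathrm{Var}(b_1+b_1^\dagger)=\gamma$. It is a displaced thermal state if $\gamma\geq1$, and a displaced squeezed vacuum if $\gamma<1$. Rotations preserve (\ref{floor}), so this bath has noise floor $\min(1,\gamma)$.

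Its influence functional is $\tilde\phi(g_f^{-1}g_{f'})$, where $\tilde\phi(g)=\langle\Gamma(g)\rangle$ is a function on $SO(3)$. Let $\Phi_Z$ purify the undisplaced state, and let $\beta=(\sqrt\mu,0,0)$. Equation (\ref{ov}) gives
\begin{equation}
\tilde\phi(g)=d(g)\,e^{N\tilde\psi(g)},\qquad
\tilde\psi=i\,\mathrm{Im}\,\beta^\dagger u\beta-\tfrac12|\xi|^2+\tfrac12\xi^\dagger W\xi^* , \label{phit}
\end{equation}
where $d(g)=\langle\Phi_Z|\Gamma(g)\Phi_Z\rangle$ and $\xi$ now belongs to the displacement $(u-1)\beta$. The functions $d,W,\xi$ are smooth and independent of $N$, with $d(1)=1$ and $W(1)=0$. By compactness $\|W\|$ stays below a constant smaller than one. The spin-1 matrices give $|(u-1)\beta|^2\geq2\mu\sin^2(\theta/2)$. Therefore $\mathrm{Re}\,\tilde\psi\leq-c\theta^2$ for $0\leq\theta\leq\pi$, with $c>0$ depending on $p$. Near the identity,
\[
(u-1)\beta=-i\sqrt\mu\,\Big(\theta_z,\frac{\theta_x+i\theta_y}{\sqrt2},0\Big)+O(\theta^2).
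\]
Inserting the variances of modes $1$ and $0$, we obtain
\begin{equation}
\tilde\psi=-i\mu\theta_z-\tfrac12v\theta_z^2-\tfrac18(\theta_x^2+\theta_y^2)+O(\theta^3). \label{taylor}
\end{equation}

We turn to the spin bath of Ref.~\cite{bg},
\begin{equation}
H_\pm=\frac12\sum_k\big(-\Delta_k\sigma_{zk}\pm\lambda_k\sigma_{xk}\big). \label{spin}
\end{equation}
In the notation of that paper $\Delta_k=2|\omega_k|$ and $\lambda_k=|\omega c_k|$, the signs being fixed by rotating individual spins. We assume $\Delta_k,\lambda_k>0$. The bath starts in the Gibbs state of its free Hamiltonian at a temperature $0\leq T<\infty$. Spins with the same pair $(\Delta_k,\lambda_k)$ form a \emph{species}. Species $a=1,\ldots,K$ has $N_a$ members and parameters $p_a,\gamma_a$ given by (\ref{par}).

Each spin is rotated by the solution of (\ref{g}). A species therefore contributes a factor $\phi(g_f^{-1}g_{f'})$ to the influence functional, where, dropping the index $a$,
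\begin{equation}
\phi=\zeta^N,\qquad
\zeta(g)=\tr\Big(\frac{1+p\sigma_z}{2}\,g\Big)=\cos\frac\theta2-ip\,\frac{\theta_z}{\theta}\sin\frac\theta2 . \label{phi}
\end{equation}
We shall prove the following four statements about the error between (\ref{spin}) and an oscillator bath.

\begin{itemize}
\item[(i)] If $T>0$ and every $N_a$ is even, the bath consisting of one triplet (\ref{three}) for each species has noise floor $\min(1,\gamma_1,\ldots,\gamma_K)$ and
\begin{equation}
\E\leq\sum_a\frac{C(p_a)}{\sqrt{N_a}} . \label{upper}
\end{equation}
The constant $C(p)$ depends only on $p$.
\item[(ii)] Every oscillator bath with noise floor $\kappa>\gamma_a$, for some $a$, has
\begin{equation}
\E\geq c_0\,p_a^3\,(\kappa-\gamma_a)^3, \label{lower}
\end{equation}
where $c_0>0$ is an absolute constant.
\item[(iii)] If $T=0$ or some $N_a$ is odd, every oscillator bath has $\E\geq1-1/\sqrt2$.
\item[(iv)] Every oscillator bath has $\E\geq\exp(-e^{C_0\sqrt{N_a}})$ for each $a$, where $C_0$ is an absolute constant.
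\end{itemize}

Together they give the criterion. Fix $K$, the splittings $\Delta_a$, the temperature and $\kappa$, and take any sequence of spin baths with these parameters and arbitrary couplings. \emph{Oscillator baths with noise floor $\kappa=e^{-2r}$ and error tending to zero exist if and only if $T>0$, all $N_a$ are eventually even and tend to infinity, and}
\begin{equation}
e^{2r}\geq\sinh(\Delta_a/T)\quad\text{for every }a. \label{crit}
\end{equation}

To prove (i), we first reduce the comparison to one between two states on a common space. For each species, decompose the Hilbert space of either bath as $\bigoplus_j\mathcal H_j\otimes\mathcal M_j$. Here $\mathcal H_j$ carries the spin-$j$ representation $R_j$, and $\mathcal M_j$ is a multiplicity space. Only integer $j$ occur, because $N$ is even. The total spin $\mathbf J$ acts on $\mathcal H_j$ alone, and $\hat n$ on $\mathcal M_j$ alone. Let $\tau_j$ and $\tilde\tau_j$ be the diagonal blocks of the two initial states, traced over $\mathcal M_j$. Both baths couple to the system through the same function of $\mathbf J$. The outcome of any experiment is thus obtained by applying one and the same quantum channel to $\bigoplus_j\tau_j$ or to $\bigoplus_j\tilde\tau_j$. Channels contract the trace norm, and the species are independent. It suffices to show for one species that
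\begin{equation}
\sum_j\|\tau_j-\tilde\tau_j\|_1\leq CN^{-1/2}. \label{goal}
\end{equation}
In this proof $C,c$ denote positive constants depending only on $p$.

The blocks are Fourier coefficients on $SO(3)$: $\phi(g)=\sum_j\tr[\tau_jR_j(g)]$, and likewise for $\tilde\phi$. Define
\[
X_k\phi(g)=i\frac{d}{ds}\phi(ge^{-is\sigma_k/2})\Big|_{s=0},\qquad
\mathcal A=\frac1N\sum_{k=x,y,z}(X_k-N\mu\delta_{kz})^2 .
\]
The operator $X_k$ multiplies $\tau_j$ on the left by $J_k$. Hence $\mathcal A$ multiplies it by a nonnegative matrix $A_j$ with eigenvalues
\[
\frac{j(j+1)-m^2+(m-N\mu)^2}{N},\qquad|m|\leq j .
\]
We use the Cauchy--Schwarz inequality in the manner of Carlson and Beurling, followed by the Plancherel formula $\int|\phi|^2dg=\sum_j\|\tau_j\|_2^2/(2j+1)$. This gives
\begin{equation}
\sum_j\|\tau_j-\tilde\tau_j\|_1\leq\mathcal S^{1/2}\,\big\|(1+\mathcal A)(\phi-\tilde\phi)\big\|_{L^2},\qquad
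\mathcal S=\sum_j(2j+1)\|(1+A_j)^{-1}\|_2^2 . \label{cs}
\end{equation}

To bound $\mathcal S$, fix $m$ and put $B_m=1+(m-N\mu)^2/N$ and $y_j=j(j+1)-m^2\geq j$. The intervals $[j^2-m^2,(j+1)^2-m^2]$, $j\geq|m|$, have lengths $2j+1$ and tile the positive axis. On the $j$th interval $y\leq2y_j+1$, so that $B_m+y/N\leq2(B_m+y_j/N)$. Consequently
\begin{equation}
\mathcal S\leq4\sum_m\int_0^\infty\frac{dy}{(B_m+y/N)^2}=\sum_m\frac{4N}{B_m}\leq4N(1+\pi\sqrt N). \label{S}
\end{equation}

For the other factor in (\ref{cs}), Eq.~(\ref{phi}) gives $|\zeta|^2\leq1-4v\sin^2(\theta/2)$. It also shows that $\psi=\ln\zeta$ has the expansion (\ref{taylor}) near the identity, so that $\psi-\tilde\psi=O(\theta^3)$. Put $q_k=X_k\psi-\mu\delta_{kz}$ and $\tilde q_k=X_k\tilde\psi-\mu\delta_{kz}$. Then
\[
\mathcal A\tilde\phi=e^{N\tilde\psi}\sum_k\big[d\,(N\tilde q_k^2+X_k\tilde q_k)+2\tilde q_kX_kd+N^{-1}X_k^2d\big],
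\]
and $\mathcal A\phi$ has the same form with $d=1$. In a fixed neighbourhood of the identity we have
\begin{gather*}
q_k,\ \tilde q_k,\ d-1=O(\theta),\qquad q_k-\tilde q_k=O(\theta^2),\qquad X_k(q_k-\tilde q_k)=O(\theta),\\
|e^{N\psi}-e^{N\tilde\psi}|\leq CN\theta^3e^{-cN\theta^2}.
\end{gather*}
It follows that
\[
|(1+\mathcal A)(\phi-\tilde\phi)|\leq C\big[(1+N\theta^2)(\theta+N\theta^3)+N^{-1}\big]e^{-cN\theta^2}
\leq C'N^{-1/2}e^{-c'N\theta^2}.
\]
Outside that neighbourhood both $(1+\mathcal A)\phi$ and $(1+\mathcal A)\tilde\phi$ are $O(Ne^{-cN})$. The last bound therefore holds for all $\theta\leq\pi$, after adjusting the constants. Integration over the three-dimensional group gives an $L^2$ norm of at most $CN^{-5/4}$. With (\ref{cs}) and (\ref{S}) this proves (\ref{goal}), and hence (i).

The lower bounds come from the areas enclosed by Gaussian states. The parameters $(\alpha,Z)$ range over a contractible set, and the overlap (\ref{ov}) never vanishes. It therefore has a unique continuous argument which is zero for $\Psi=\Psi'$, namely
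\begin{equation}
\vartheta(\Psi,\Psi')=-\tfrac12\mathrm{Im}\,\tr\ln(1-Z^\dagger Z')+\mathrm{Im}\,\alpha^\dagger\alpha'+\tfrac12\mathrm{Im}\,\xi^\dagger W\xi^* . \label{vt}
\end{equation}
By uniqueness $\vartheta$ is antisymmetric. For a closed polygon of pure Gaussian states $\Psi_0,\ldots,\Psi_{L-1}$, with the rays of $\Psi_L$ and $\Psi_0$ equal, define its \emph{area} as the real number
\[
\Theta=\sum_{j=0}^{L-1}\vartheta(\Psi_j,\Psi_{j+1}).
\]
It depends only on the rays. Modulo $2\pi$ it is the phase of the Bargmann invariant $\langle\Psi_0|\Psi_1\rangle\cdots\langle\Psi_{L-1}|\Psi_0\rangle$. It adds when polygons are glued along edges. It is also unchanged by linear canonical transformations, since these form a connected group and preserve the Bargmann invariant.

We need two properties of the area. The first concerns triangles:
\begin{equation}
|\langle\Psi_0|\Psi_1\rangle|,\ |\langle\Psi_0|\Psi_2\rangle|>1/\sqrt2
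\quad\Longrightarrow\quad|\Theta|<\pi/2 . \label{tri}
\end{equation}
To see this, transform $\Psi_0$ to the vacuum. Let $G_1(z),G_2(z)$ be the Bargmann functions of the other two states, normalized by $G_i(0)=1$. Then $\|G_i-1\|^2=|\langle\Psi_0|\Psi_i\rangle|^{-2}-1<1$. Now deform $G_i(z)$ into $G_i(sz)$, with $s$ decreasing from $1$ to $0$. The states remain Gaussian, and $\|G_i-1\|$ does not increase. The Bargmann invariant is a positive multiple of $1+\langle G_1-1|G_2-1\rangle$, so it stays in the right half-plane. Since $\Theta=0$ at $s=0$, we obtain (\ref{tri}).

The second property is an isoperimetric inequality. Suppose that the $\Psi_j$ are purified bath states obeying (\ref{floor}) with $\kappa>0$, and that $-\ln|\langle\Psi_j|\Psi_{j+1}\rangle|\leq\ell<1/4$ for all $j$. Then, for any number of modes,
\begin{equation}
|\Theta|\leq\frac{L\,\ell}{\kappa\,\sin(\pi/L)\,(1-2\sqrt\ell)^3}. \label{iso}
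\end{equation}
The proof combines Hurwitz's Fourier argument for plane curves with a choice of origin of the kind used by Hersch \cite{hersch}. Put $w=2\sqrt\ell$ and $\Lambda=[2\sin(\pi/L)]^{-1}\geq1/2$. Let $W_j,\xi_j$ refer to the pair $\Psi_j,\Psi_{j+1}$. From (\ref{mod}),
\begin{equation}
\|W_j\|\leq\|W_j\|_2\leq w,\qquad\tfrac12\|W_j\|_2^2+|\xi_j|^2\leq\frac{2\ell}{1-w}. \label{step}
\end{equation}
The discrete Fourier transform shows that an $L$-periodic sequence of vectors $x_j$ with zero sum satisfies
\begin{equation}
\sum_j|x_j|^2\leq\Lambda^2\sum_j|x_{j+1}-x_j|^2 . \label{wirt}
\end{equation}

We estimate the three terms of (\ref{vt}) separately, summed around the polygon. The third contributes at most $\frac w2\sum_j|\xi_j|^2$ in modulus. For the second, let $\bar\alpha$ be the average of the $\alpha_j$. These displacements lie in the bath modes, so (\ref{floor}) gives $|\xi_j|^2\geq\kappa|\alpha_{j+1}-\alpha_j|^2$. Using (\ref{wirt}),
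\begin{equation}
\Big|\sum_j\mathrm{Im}\,\alpha_j^\dagger\alpha_{j+1}\Big|
=\Big|\sum_j\mathrm{Im}\,(\alpha_j-\bar\alpha)^\dagger(\alpha_{j+1}-\alpha_j)\Big|
\leq\frac\Lambda\kappa\sum_j|\xi_j|^2 . \label{disp}
\end{equation}

The first term sums to the area $\Theta_0$ of the undisplaced polygon $\Phi_{Z_j}$. By (\ref{det}), the product $\prod_j|\langle\Phi_Z|\Phi_{Z_j}\rangle|$ tends to zero as $\|Z\|\to1$, so it has a maximum. Apply to this polygon a homogeneous canonical transformation which takes the maximizer to the vacuum. This changes neither $\Theta_0$ nor the singular values of the $W_j$. The logarithm of the product is now a constant plus $\frac12\mathrm{Re}\,\tr(Z^\dagger\sum_jZ_j)+O(\|Z\|^2)$. Since it is maximal at $Z=0$, we have $\sum_jZ_j=0$. Equation (\ref{mob}) yields
\begin{gather*}
\|Z_{j+1}-Z_j\|_2\leq\frac{\|W_j\|_2}{1-w},\\
1-Z_j^\dagger Z_{j+1}=(1-Z_j^\dagger Z_j)^{1/2}(1+Z_j^\dagger W_j)^{-1}(1-Z_j^\dagger Z_j)^{1/2}.
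\end{gather*}
Thus $\Theta_0=\frac12\sum_j\mathrm{Im}\,\tr\ln(1+Z_j^\dagger W_j)$. The power series of the logarithm gives $|\tr\ln(1+Y)|\leq\|Y\|_1/(1-\|Y\|)$. By the Cauchy--Schwarz inequality and (\ref{wirt}),
\begin{equation}
|\Theta_0|\leq\frac1{2(1-w)}\sum_j\|Z_j\|_2\|W_j\|_2\leq\frac{\Lambda}{2(1-w)^2}\sum_j\|W_j\|_2^2 . \label{cent}
\end{equation}
Adding the three contributions, and using $\kappa\leq1$ and $\Lambda\geq1/2$, we find
\[
|\Theta|\leq\frac{\Lambda}{\kappa(1-w)^2}\sum_j\big(\tfrac12\|W_j\|_2^2+|\xi_j|^2\big).
\]
With (\ref{step}) this is (\ref{iso}).

We next show that the system can impose any rotation on a chosen species. Consider $X=\sum_a\Delta_a\sigma_z^a/2$ and $Y=\sum_a\lambda_a\sigma_x^a/2$, with one set of Pauli matrices per species. Their commutator is $i\sum_a\Delta_a\lambda_a\sigma_y^a/2$. The maps $[X,[X,\cdot\,]]$ and $[Y,[Y,\cdot\,]]$ multiply $\sigma_y^a$ by $\Delta_a^2$ and $\lambda_a^2$. These pairs of numbers are distinct, so polynomials in the two maps isolate each $\sigma_y^a$. Further commutators give $\sigma_x^a$ and $\sigma_z^a$. Hence $iX$ and $iY$ generate the Lie algebra of $SU(2)^K$.

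A theorem of Jurdjevic and Sussmann (Ref.~\cite{js}, Sec.~7) now applies. It states that if the fields of a right-invariant control system generate the Lie algebra of a compact connected semisimple group, then there is a time $t_*$ at which every element can be reached. The controls may be taken piecewise constant, with values $\pm1$. In our case $t_*$ does not depend on the $N_a$.

Fix a species and drop its index. For each $g\in SU(2)$, choose a path of duration $t_*$ which rotates this species by $g$ and every other species by the identity. Given any oscillator bath, let $\Psi_g$ be its purified state at the end of that path. By (\ref{FE}),
\begin{equation}
\big|\langle\Psi_g|\Psi_{g'}\rangle-\phi(g^{-1}g')\big|\leq\E\qquad\text{for all }g,g'. \label{ker}
\end{equation}
This is the only property of the oscillator dynamics that we shall use, besides Gaussianity and (\ref{floor}).

Consider the points $g_j=e^{-i\pi j\sigma_z/L}$, $j=0,\ldots,2L-1$, for which $g_{j+L}=-g_j$. Since $\phi(-g)=(-1)^N\phi(g)$, we may redefine $\Psi_{g_{j+L}}=(-1)^N\Psi_{g_j}$ for $0\leq j<L$ without spoiling (\ref{ker}). The states $\Psi_{g_0},\ldots,\Psi_{g_{L-1}}$ then form a closed polygon, whose area we call $\Theta$. It represents one full turn of the spins about the $z$ axis. We compute $\Theta$ by a lattice form of Stokes' theorem, as is done for Chern numbers \cite{fukui}.

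The $g_j$ lie on the boundary of the hemisphere
\[
\{x_0-ix_1\sigma_x-ix_3\sigma_z:\ x_0^2+x_1^2+x_3^2=1,\ x_1\geq0\}\subset SU(2).
\]
Triangulate it with exactly these boundary vertices and with edges of length $O(1/L)$. From here on all implied constants are absolute. On each edge $|\phi(g^{-1}g')|\geq1-O(N/L^2)$. Also $\ln\zeta(g^{-1}g')$ equals the single-spin expectation of $g^{-1}(g'-g)$, up to $O(L^{-2})$. Around a triangle the first-order terms cancel, so the sum of $N\,\mathrm{Arg}\,\zeta$ over its edges is $O(N/L^2)$.

Suppose that $\E<1-1/\sqrt2$. Take $N/L^2$ so small that these triangle sums are less than $1$ in modulus, and that $|\phi|-\E>1/\sqrt2$ on every edge. Define on oriented edges
\[
\chi(g,g')=N\,\mathrm{Arg}\,\zeta(g^{-1}g')+\eta(g,g'),\qquad
\eta(g,g')=\mathrm{Arg}\,\frac{\langle\Psi_g|\Psi_{g'}\rangle}{\phi(g^{-1}g')} .
\]
Then $\chi$ is antisymmetric, and it is an argument of $\langle\Psi_g|\Psi_{g'}\rangle$. By (\ref{ker}), $|\eta|\leq\arcsin(\sqrt2\,\E)\leq\min(1/2,3\E)$. The sum of $\chi$ around a triangle is thus less than $5/2$ in modulus. It is congruent modulo $2\pi$ to the area of the corresponding Gaussian triangle, which is less than $\pi/2$ in modulus by (\ref{tri}). The two numbers are therefore equal.

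When we add over all triangles, the interior edges cancel exactly, errors included. The boundary runs twice around our polygon, with the same values of $\chi$ each time. Dividing by two,
\begin{equation}
\Theta=\sum_{j=0}^{L-1}\chi(g_j,g_{j+1})
=-NL\arctan\Big(p\tan\frac\pi L\Big)+\sum_{j=0}^{L-1}\eta(g_j,g_{j+1}). \label{stokes}
\end{equation}

Statement (iii) follows from this identity. The first sum in (\ref{stokes}) is an argument of $\prod_{j=0}^{L-1}\langle\Psi_{g_j}|\Psi_{g_{j+1}}\rangle$. Since $\Psi_{g_L}=(-1)^N\Psi_{g_0}$, this product is $(-1)^N$ times the Bargmann invariant. Hence $e^{i\Theta}=(-1)^Ne^{i\Theta}$, and $N$ must be even. At $T=0$ we have $p=1$ and $\phi(gg_j)=e^{-i\pi Nj/L}\phi(g)$. We may then take $\Psi_{g_j}=e^{-i\pi Nj/L}\Psi_{g_0}$ for all $j$ in (\ref{ker}). With this choice $\Theta=0$ and the boundary values of $\eta$ vanish, so (\ref{stokes}) reads $0=-\pi N$. In both cases the assumption $\E<1-1/\sqrt2$ is contradicted.

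For (ii), suppose that $\E\leq\delta^3$, where $0<\delta\leq\delta_0$ and $\delta_0$ is a small absolute constant. Choose $L=\lceil\sqrt N/\delta\rceil$, so that $\delta^2/4\leq N/L^2\leq\delta^2$ and $1/L\leq\delta$. The conditions for (\ref{stokes}) are met, and $L\E\leq2N\delta^2$. Therefore
\[
|\Theta|\geq2\pi N\,[\mu-O(\delta^2)].
\]
On the other hand, $|\phi(g_j^{-1}g_{j+1})|=[1-4v\sin^2(\pi/L)]^{N/2}$. By (\ref{ker}) we may use (\ref{iso}) with
\[
\ell=-\frac N2\ln\Big(1-4v\sin^2\frac\pi L\Big)+2\delta^3=\frac{2\pi^2N}{L^2}\,[v+O(\delta)],
\]
and this gives
\[
\kappa|\Theta|\leq2\pi N\,[v+O(\delta)].
\]
Comparing the two bounds, we find $\kappa\mu-v\leq O(\delta)$. If $\E<\delta_0^3$, letting $\delta^3$ decrease to $\E$ proves (\ref{lower}), because $\kappa\mu-v=p(\kappa-\gamma)/2$. If $\E\geq\delta_0^3$, Eq.~(\ref{lower}) holds for any $c_0\leq\delta_0^3$.

For (iv) we use instead the open chain $e^{-i\pi j\sigma_x/(2L)}$, $j=0,\ldots,L$, with $L=\lceil10\sqrt N\rceil$. Call its Gaussian states $\Psi_j$. The function $\phi$ equals $\cos^N(\pi/2L)$ between neighbours and vanishes between the two ends. We may assume $\E\leq1/100$. Then (\ref{step}) holds with $\ell=1/16$, so $\|W_j\|_2\leq1/2$ and $|\xi_j|\leq1/2$. Transform $\Psi_0$ to the vacuum. By (\ref{mob}), $\|Z_L\|_2\leq L$. Each step changes the variance of any quadrature by a factor of at most $(1+\|W_j\|)/(1-\|W_j\|)\leq3$ in either direction. Hence $1-\|Z_L\|\geq3^{-L}$ and $|\alpha_L|^2\leq L^23^L$. Equations (\ref{ker}) and (\ref{ov}) now give
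\[
\E\geq|\langle\Psi_0|\Psi_L\rangle|\geq\det(1-Z_L^\dagger Z_L)^{1/4}e^{-|\alpha_L|^2}\geq\exp(-2L^23^L),
\]
which proves (iv). Each lower bound involves only finitely many paths. It therefore also holds for a continuum of oscillators, whenever the influence functional is a pointwise limit of those of finite baths with the same noise floor.

The threshold has a simple meaning. During one turn about the $z$ axis the spins accumulate a geometric phase $2\pi\langle J_z\rangle$, and they move through Hilbert space at a speed $\sqrt{\mathrm{Var}\,J_z}$. Oscillators must enclose the same area with a loop of the same length. By (\ref{iso}) this requires $\mathrm{Var}\,J_z\geq\kappa\langle J_z\rangle$, and $\gamma$ is just the ratio $\mathrm{Var}\,J_z/\langle J_z\rangle$. Squeezing is needed exactly when the magnetization is sub-Poissonian, that is, for
\begin{equation}
T<T_c=\frac{\Delta}{\ln(1+\sqrt2)},\qquad\text{or}\qquad p>\sqrt2-1 .
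\end{equation}
In particular, below $T_c$ the error of every linearly coupled thermal bath stays above a constant, whatever its spectral density and however large $N$ is. This is consistent with the weak coupling mapping \cite{ccc,makri}, which holds at fixed time, whereas $t_*$ diverges as $\lambda\to0$. Indeed, replacing $b_1$ by its mean in (\ref{three}) leaves the coupling $\frac\lambda2\sqrt{Np}\,S_z(b_0+b_0^\dagger)$ of that mapping as the leading term. The remaining terms, and the noise in mode $1$, extend its validity to all times.

In conclusion, we have replaced the analogy between QND propagators and canonical transformations \cite{bg} by a criterion for mapping one bath onto the other. The rotations of a large, even number of identical thermal spins are reproduced by phase space rotations of three oscillators, in every experiment on the system. Below $T_c$ the oscillators must be squeezed, and the least sufficient factor is $e^{2r}=\sinh(\Delta/T)$. At zero temperature, or when a species has an odd number of members, a topological obstruction defeats every oscillator bath. This includes the generic bath whose spins are all different, and gives a precise sense to the separation of the two universality classes \cite{ps}. Our lower bounds rely on pulse sequences and Gaussian initial states, and they make no claim about free decay alone. We have not shown that the powers in (\ref{upper}) and (\ref{lower}) are optimal, and the crossover in which $T$ tends to zero as $N$ grows remains open.

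\end{document}
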